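\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Coeff}{Coeff}

\begin{document}

\title[Betti numbers of $U(2,1)$ representation spaces]
{Betti numbers of $U(2,1)$ representation spaces by counting extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

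\begin{abstract}
  We give a short proof of Gothen's formulas for the Betti numbers of
  the $U(2,1)$ and $SU(2,1)$ representation spaces of a closed
  surface in degree prime to $3$. The Betti numbers are read off from
  the nilpotent cone in the corresponding moduli space of Higgs
  bundles, which we express as the difference of two explicit families
  of extensions. This takes the place of both the Morse theory and the
  theory of Bradlow pairs used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$ and let
$\Gamma$ be the universal central extension of $\pi_1X$. A reductive
representation of $\Gamma$ in $U(2,1)$ with central holonomy gives
rise to a $U(2)\times U(1)$-bundle on $X$, and we write
$\M_{d_1,d_2}$ for the moduli space of representations for which the
two factors have degrees $d_1$ and $d_2$. When $d=d_1+d_2$ is prime to
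$3$ this space is smooth, and its Poincar\'e polynomial was found by
Gothen \cite[Theorem~3.3]{gothen:2002}, together with that of its
$SU(2,1)$ counterpart \cite[Theorem~4.1]{gothen:2002}. Our purpose is
to give a simpler proof of these two results, for all $g$ and all such
$(d_1,d_2)$. They appear below as Theorems~\ref{thm:U21}
and~\ref{thm:SU21}.

Gothen follows Hitchin \cite{hitchin:1987} in using the norm of the
Higgs field as a perfect Morse--Bott function. He classifies the
critical points, computes their indices, and identifies the minimum
with the product of the Jacobian and a moduli space of Bradlow pairs.
The Betti numbers of the latter come from the work of Thaddeus
\cite{thaddeus:1994}, who constructs a moduli space of pairs for each
value of a stability parameter, proves smoothness, and shows that
consecutive spaces are related by a blow-up and a blow-down. A second
proof, which also gives the equivariant Betti numbers when $3$ divides
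$d$, is due to Wentworth and Wilkin \cite{wentworth-wilkin}. It uses
Morse theory for the Yang--Mills--Higgs functional on a singular
infinite dimensional space, and it too takes the cohomology of spaces
of pairs as an input. This input can alternatively be obtained from
motivic classes of stacks, by the Harder--Narasimhan recursion of
Garc{\'\i}a-Prada, Heinloth and Schmitt \cite{ghs} (who point out that
their method applies to $U(n,1)$) or by the wall-crossing formula of
Mozgovoy and Reineke \cite{mozgovoy-reineke}.

Our argument runs as follows. Up to a twist, a $U(2,1)$-Higgs bundle
is a diagram $\cO\xrightarrow{b}V\xrightarrow{c}K^2$ with $V$ of rank
$2$. By a standard argument with weights, the Poincar\'e polynomial
can be computed by cutting the nilpotent cone $\{cb=0\}$ into pieces
in any way we please. Stability amounts to one condition on $b$ and
one on $c$, and at first we impose only the condition on $b$. The
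resulting diagrams are classified by extensions of one line bundle by
another. Those among them which violate the condition on $c$ are
classified by extensions of a torsion sheaf by a line bundle.
Riemann--Roch gives the dimension of both $\Ext$ groups, and the
theorem follows by a single subtraction. In particular we need no
critical points or indices, no moduli spaces of pairs, no variation of
stability and no stacks.

Several of the ingredients are borrowed. The reduction to the
nilpotent cone goes back to Hausel \cite{hausel:1998} (see \cite{fgn}
for real groups), and the weight argument is the folklore one recorded
in \cite[Corollary~1.3.2]{hausel-villegas}. Counting too much and
removing the unstable objects is the method of Harder and Narasimhan
\cite{harder-narasimhan}, and nilpotent quiver bundles are counted in
much greater generality by Mozgovoy and Schiffmann
\cite{mozgovoy-schiffmann}. The projective bundles in
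Propositions~\ref{prop:all} and~\ref{prop:unstable} are, for fixed
determinant, the centres $\PP W_m^{\pm}$ of Thaddeus's flips. The
saving comes from using them only as lists of isomorphism classes, so
that the spaces in which they lie never have to be constructed or
compared.

The plan of the paper is this. Section~\ref{sec:higgs} collects the
general facts we use and reduces the problem to the nilpotent cone,
Section~\ref{sec:count} contains the calculation for $U(2,1)$, and
Section~\ref{sec:fixed} adapts it to $SU(2,1)$.

\section{Higgs bundles and the nilpotent cone}
\label{sec:higgs}

Throughout, $d=d_1+d_2$ is prime to $3$ and $K$ is the canonical
bundle of $X$. Varieties are complex and reduced, but may be reducible
or disconnected.

By non-abelian Hodge theory
\cite{corlette,donaldson,hitchin:1987,simpson} (see \cite{bgg} for the
groups $U(p,q)$), the space $\M_{d_1,d_2}$ is homeomorphic to the
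moduli space of stable Higgs bundles
\[
  E=E_1\oplus E_2,\qquad
  \phi=\begin{pmatrix}0&b\\c&0\end{pmatrix}\colon E\to E\otimes K,
\]
where $E_1$ and $E_2$ have ranks $2$ and $1$ and degrees $d_1$ and
$d_2$. We identify the two spaces. Stability means that every proper
non-zero $\phi$-invariant subbundle has slope less than $d/3$; note
that slope exactly $d/3$ cannot occur.

The moduli space of all stable Higgs bundles of rank $3$ and degree
$d$ is smooth and quasi-projective, and the characteristic polynomial
of $\phi$ is a proper map on it (Nitsure \cite{nitsure}). The space
$\M_{d_1,d_2}$ is open and closed in the fixed locus of the involution
$\phi\mapsto-\phi$, the summands $E_j$ being the eigenbundles of the
automorphism which carries $\phi$ to $-\phi$. Hence $\M_{d_1,d_2}$ is
smooth and, since the characteristic polynomial is
$\lambda^3-(cb)\lambda$, the map
\[
  h\colon\M_{d_1,d_2}\to H^0(K^2),\qquad h(E,\phi)=cb,
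\]
is proper. The projective variety $\N=h^{-1}(0)$ is the
\emph{nilpotent cone}.

We use the following properties of Deligne's weight filtration
\cite{deligne}. Morphisms of varieties respect it strictly, and the
weights of $H^j(Y;\Q)$ are at least $j$ if $Y$ is smooth and at most
$j$ if $Y$ is projective. The \emph{virtual Poincar\'e polynomial}
\[
  [Y]=\sum_{j,w}(-1)^{j+w}\dim\Gr^W_wH^j_c(Y;\Q)\,t^w
\]
is additive over finite partitions into locally closed subsets, is
multiplicative for products, and equals the Poincar\'e polynomial
$P_t(Y)$ when $Y$ is smooth and projective. Thus a rank $r$ vector
bundle over $Y$ and its projectivization have virtual Poincar\'e
polynomials
\[
  t^{2r}[Y]\qquad\text{and}\qquad\frac{1-t^{2r}}{1-t^2}\,[Y].
\]
Moreover $[Y]=[Y']$ if there is a bijective morphism $Y\to Y'$. This
follows by Noetherian induction, since such a morphism is an
isomorphism over a dense open subset of $Y'$.

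\begin{prop}
  \label{prop:cone}
  We have $P_t(\M_{d_1,d_2})=[\N]$.
\end{prop}

\begin{proof}
  Scaling $\phi$ by positive real numbers gives a deformation
  retraction of $\M_{d_1,d_2}$ onto the compact set
  $\{\norm{h}\leq\epsilon\}$, for any $\epsilon>0$. These sets
  intersect in $\N$, so by continuity of \v{C}ech cohomology the
  restriction $H^j(\M_{d_1,d_2};\Q)\to H^j(\N;\Q)$ is an isomorphism.
  The source has weights at least $j$ and the target has weights at
  most $j$. Hence $H^j(\N;\Q)=H^j_c(\N;\Q)$ is pure of weight $j$, and
  $[\N]=P_t(\N)=P_t(\M_{d_1,d_2})$.
\end{proof}

We say that a variety $Y$ \emph{parametrizes} a set of isomorphism
classes of Higgs bundles if there is a bijection from $Y$ to this set
which is given, Zariski locally on $Y$, by algebraic families. If $Y$
and $Y'$ parametrize the same set, then $[Y]=[Y']$. Indeed, the pairs
$(y,y')$ which represent the same class form the image of a scheme of
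isomorphisms of finite type, hence a constructible set, and this set
projects bijectively onto both $Y$ and $Y'$.

Our families will be built from Poincar\'e line bundles, universal
divisors and universal extensions. For the last of these, let
$\mathcal F$ and $\mathcal G$ be flat families of coherent sheaves on
$X$ over a variety $S$, such that $\Hom(\mathcal F_s,\mathcal G_s)=0$
and $\dim\Ext^1(\mathcal F_s,\mathcal G_s)$ is constant. Then the
groups $\Ext^1(\mathcal F_s,\mathcal G_s)$ form a vector bundle on
$S$, whose total space carries a tautological family of extensions
(see Lange \cite{lange}).

Finally, $P_t(\Pic^jX)=(1+t)^{2g}$, and the Poincar\'e polynomials
$s_m=P_t(S^mX)$ of the symmetric products are given by Macdonald's
formula \cite{macdonald}
\begin{equation}
  \label{eq:macdonald}
  Z(x):=\sum_{m\geq0}s_mx^m=\frac{(1+xt)^{2g}}{(1-x)(1-xt^2)}.
\end{equation}

\section{The nilpotent cone: extensions and symmetric products}
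\label{sec:count}

The integer $k=3d_2-d$ is prime to $3$. Passing to the dual Higgs
bundle identifies $\M_{d_1,d_2}$ with $\M_{-d_1,-d_2}$ and changes the
sign of $k$. As in \cite{gothen:2002}, we therefore assume from now on
that $k>0$. Put
\[
  \sigma=2g-2-\tfrac23k,\qquad i=\lfloor\sigma\rfloor,\qquad n=4g-4-k.
\]
Then $\sigma$ is not an integer, and $n=2\sigma+k/3$, so that
\begin{equation}
  \label{eq:key}
  n>2i.
\end{equation}

Set $L=E_2$ and $V=E_1\otimes L^{-1}K$. An isomorphism class of Higgs
bundles $(E_1\oplus E_2,\phi)$ is then the same thing as a point
$L\in\Pic^{d_2}X$ together with a diagram
\[
  \cO\xrightarrow{\ b\ }V\xrightarrow{\ c\ }K^2,
\]
where $V$ has rank $2$ and degree $n$, taken up to isomorphisms of $V$
commuting with $b$ and $c$. We write $\Delta$ for the class of
$\det V$, so that $(L,\Delta)$ is a point of
\[
  B=\Pic^{d_2}X\times\Pic^nX.
\]
If $b\neq0$ we write $D$ for its divisor of zeros. Thus $b$ generates
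a line subbundle $\cO(D)\subset V$.

\begin{prop}
  \label{prop:stability}
  The Higgs bundle $(L,V,b,c)$ is stable if and only if
  \begin{enumerate}
  \item[(S1)] $b\neq0$ and $\deg D\leq i$, and
  \item[(S2)] no line subbundle $N\subset V$ satisfies $c(N)=0$ and
    $\deg(V/N)\leq i$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The automorphism $1\oplus(-1)$ of $E_1\oplus E_2$ carries $\phi$ to
  $-\phi$, so it permutes the $\phi$-invariant subbundles. If
  $(E,\phi)$ is unstable, it therefore preserves the maximal
  destabilizing subbundle. So it is enough to test direct sums of a
  subbundle of $E_1$ and a subbundle of $E_2$.

  The bundle $E_1$ has slope $d/3-k/6$ and never destabilizes. The
  bundle $E_2$ has slope $d/3+k/3$ and is invariant exactly when
  $b=0$. The remaining candidates are $N'\oplus E_2$ and $N'$, where
  $N'=NLK^{-1}$ for a line subbundle $N\subset V$, and
  \[
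    \deg(N'\oplus E_2)-\tfrac23d=\deg N-\sigma,\qquad
    \deg N'-\tfrac13d=\sigma-\deg(V/N).
  \]
  For $b\neq0$, the first is invariant exactly when $N=\cO(D)$, which
  gives (S1). The second is invariant exactly when $c(N)=0$, which
  gives (S2).
\end{proof}

Call $(L,V,b,c)$ \emph{admissible} if $cb=0$ and (S1) holds. Call it
\emph{split} if, in addition, $c=0$ and $\cO(D)$ is a direct summand
of $V$. A split Higgs bundle is unstable, since a complement to
$\cO(D)$ violates (S2). So $\N$ is obtained from the set of non-split
admissible Higgs bundles by removing the unstable ones. We now
parametrize these two sets. Put
\[
  r_m=n-2m+g-1=5g-5+d-3d_2-2m.
\]

\begin{prop}
  \label{prop:all}
  The non-split admissible Higgs bundles are parametrized by the
  disjoint union $A$, over $0\leq m\leq i$, of
  \begin{enumerate}
  \item a $\PP^{r_m-1}$-bundle over $B\times S^mX$, and
  \item a vector bundle of rank $r_m$ over
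    $Y_m=\Pic^{d_2}X\times S^mX\times S^{m+k}X$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $m=\deg D\leq i$. The section $b$ presents $V$ as an extension
  \[
    0\to\cO(D)\to V\to Q\to0,\qquad Q\cong\Delta(-D).
  \]
  By \eqref{eq:key} the line bundle $Q^{-1}(D)$ has degree $2m-n<0$.
  Hence $\Hom(Q,\cO(D))=0$ and, by Riemann--Roch,
  $\dim\Ext^1(Q,\cO(D))=r_m$. The equation $cb=0$ says that $c$
  factors through $Q$.

  If $c=0$, the identification of $Q$ with $\Delta(-D)$ is unique only
  up to a scalar. The isomorphism classes therefore correspond to a
  point $(L,\Delta,D)$ together with an extension class up to scale,
  and the zero class gives the split Higgs bundle. This is (1).

  If $c\neq0$, then $c$ identifies $Q$ with $K^2(-D')$ for a unique
  effective divisor $D'$, of degree $4g-4-(n-m)=m+k$. Both maps in the
  extension are now fixed by $b$ and $c$, so the isomorphism classes
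  correspond to a point $(L,D,D')$ together with an arbitrary element
  of $\Ext^1(K^2(-D'),\cO(D))$. This is (2).
\end{proof}

\begin{prop}
  \label{prop:unstable}
  The unstable non-split admissible Higgs bundles are parametrized by
  the disjoint union $U$, over $0\leq m\leq i$, of a
  $\PP^{m-1}$-bundle over $B\times S^mX$ (empty for $m=0$).
\end{prop}

\begin{proof}
  Let $(L,V,b,c)$ be admissible and unstable, possibly split. Let $N$
  violate (S2) and put $m=\deg(V/N)\leq i$. Then $\deg N=n-m>i$ by
  \eqref{eq:key}. This has two consequences. First, $N$ is unique,
  because it maps to zero in every quotient line bundle of $V$ of
  degree at most $i$. Second, $b$ is not a section of $N$, by (S1).
  Thus $N$ and $b$ span $V$ generically, which forces $c=0$. Also, the
  image of $b$ in $V/N$ vanishes on a divisor $F\in S^mX$, and there
  is a unique identification $V/N=\cO(F)$ under which this image is
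  the section $1$. Dividing by $b$ we obtain an extension
  \begin{equation}
    \label{eq:torsion}
    0\to N\to G\to T\to0,\qquad G=V/b\cO,\quad T=\cO(F)/\cO.
  \end{equation}
  The identification of $N$ with $\Delta(-F)$ is unique up to a
  scalar, so \eqref{eq:torsion} defines an element of
  $\Ext^1(T,\Delta(-F))$ up to scale.

  Conversely, take any $(L,\Delta,F)\in B\times S^mX$ with $m\leq i$,
  and any extension $G$ of $T$ by $N=\Delta(-F)$. Put
  \[
    V=G\times_T\cO(F),\qquad b=(0,1),\qquad c=0.
  \]
  Then $V$ is an extension of $\cO(F)$ by $N$, hence a vector bundle
  with determinant $\Delta$. Since $b$ maps to $1\in H^0(\cO(F))$ we
  have $D\leq F$, so (S1) holds, while $N$ violates (S2). The two
  constructions are inverse to each other: here $V/b\cO=G$, and in the
  first construction the natural map $V\to G\times_T\cO(F)$ is an
  isomorphism by the five lemma. The zero classes give
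  $V=\Delta(-F)\oplus\cO(F)$ with $b=(0,1)$, and these are exactly the
  split Higgs bundles.

  Since $T$ is a torsion sheaf of length $m$, we have $\Hom(T,N)=0$
  and $\dim\Ext^1(T,N)=m$. The proposition follows.
\end{proof}

It remains to subtract.

\begin{thm}[Gothen]
  \label{thm:U21}
  Let $d=d_1+d_2$ be prime to $3$ and let $k=3d_2-d>0$. Put
  $i=\lfloor 2d/3\rfloor-2d_2+2g-2$ and $r_m=5g-5+d-3d_2-2m$, and let
  $s_m$ be given by \eqref{eq:macdonald}. Then
  \begin{equation}
    \label{eq:U21}
    P_t(\M_{d_1,d_2})
    =(1+t)^{4g}R(t)+(1+t)^{2g}\sum_{m=0}^{i}t^{2r_m}s_ms_{m+k},
  \end{equation}
  where
  \begin{equation}
    \label{eq:R}
    \begin{aligned}
      R(t)&=\sum_{m=0}^{i}\frac{t^{2m}-t^{2r_m}}{1-t^2}\,s_m\\
      &=\frac{1}{1-t^2}\Coeff_{x^i}
      \left(\frac{t^{2r_i}}{xt^4-1}-\frac{t^{2i+2}}{x-t^2}\right)Z(x).
    \end{aligned}
  \end{equation}
\end{thm}

\begin{proof}
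  The stable points of $A$ form an open subset $A^s$, and the
  classifying morphism $A^s\to\N$ is bijective. The complement
  $A\setminus A^s$ parametrizes the same set as $U$. So
  $P_t(\M_{d_1,d_2})=[\N]=[A]-[U]$ by Proposition~\ref{prop:cone}.
  Propositions~\ref{prop:all} and~\ref{prop:unstable} give
  \begin{equation}
    \label{eq:difference}
    [A]-[U]=\sum_{m=0}^{i}\left(
    \Bigl(\frac{1-t^{2r_m}}{1-t^2}-\frac{1-t^{2m}}{1-t^2}\Bigr)[B]\,s_m
    +t^{2r_m}[Y_m]\right).
  \end{equation}
  As $[B]=(1+t)^{4g}$ and $[Y_m]=(1+t)^{2g}s_ms_{m+k}$, this is
  \eqref{eq:U21} with the first expression for $R(t)$. The second
  expression agrees with it, because the coefficients of $x^{i-m}$ in
  $t^{2r_i}/(xt^4-1)$ and $-t^{2i+2}/(x-t^2)$ are $-t^{2r_m}$ and
  $t^{2m}$ respectively.
\end{proof}

With the second expression for $R(t)$, formula \eqref{eq:U21} is term
for term that of \cite[Theorem~3.3]{gothen:2002}, where $m$ and $m+k$
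are called $m_2$ and $m_1$. For example, for $g=2$ and
$(d_1,d_2)=(0,1)$ we have $k=2$, $i=0$ and $r_0=3$, so
\begin{multline*}
  P_t(\M_{0,1})=(1+t)^8(1+t^2+t^4)\\
  +t^6(1+t)^4(1+4t+7t^2+4t^3+t^4),
\end{multline*}
which expands to the polynomial listed there. We have not assumed an
upper bound on $k$: the polynomial \eqref{eq:U21} vanishes for
$k>3g-3$ and has constant term $1$ otherwise. For $d$ prime to $3$
this recovers the bound of Domic and Toledo \cite{domic-toledo} and
the connectedness theorem of Xia \cite{xia}.

\section{Fixed determinant and Euler characteristic}
\label{sec:fixed}

Fix $\Lambda\in\Pic^dX$. The $SU(2,1)$ moduli space is the subvariety
$\widetilde\M_{d_1,d_2}\subset\M_{d_1,d_2}$ on which
$\det E\cong\Lambda$. Tensoring by line bundles of degree zero shows
that $\det\colon\M_{d_1,d_2}\to\Pic^dX$ is a submersion. So
$\widetilde\M_{d_1,d_2}$ is smooth, as well as closed and invariant
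under scaling of $\phi$, and the proof of Proposition~\ref{prop:cone}
applies to it without change.

Since $\det E=\Delta L^3K^{-2}$, fixing the determinant only restricts
the bases of the bundles in Propositions~\ref{prop:all}
and~\ref{prop:unstable}. Recalling that $\Delta=K^2(D-D')$ on $Y_m$,
we see that $B$ and $Y_m$ are replaced by
\begin{align*}
  \widetilde B&=\{(L,\Delta)\in B:\Delta\cong\Lambda K^2L^{-3}\}
  \cong\Pic^{d_2}X,\\
  \widetilde Y_m&=\{(L,D,D')\in Y_m:L^3\cong\Lambda(D'-D)\}.
\end{align*}
The variety $\widetilde Y_m$ is an unramified $3^{2g}$-fold covering
of $S^mX\times S^{m+k}X$, and so is smooth and projective. Its
cohomology was computed in \cite{gothen:1994} by a method of Hitchin
\cite{hitchin:1987}. We include the argument for completeness.

\begin{prop}
  \label{prop:cover}
  The Poincar\'e polynomial of $\widetilde Y_m$ is
  \[
    P_t(\widetilde Y_m)=s_ms_{m+k}
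    +(3^{2g}-1)\binom{2g-2}{m}\binom{2g-2}{m+k}t^{2m+k}.
  \]
\end{prop}

\begin{proof}
  The covering is the pull-back, under $(D,D')\mapsto\Lambda(D'-D)$,
  of the cubing map $\Pic^{d_2}X\to\Pic^{3d_2}X$. This map is a
  connected covering with group $(\Z/3)^{2g}$, so the direct image of
  $\C$ under it is a sum of $3^{2g}$ local systems $\xi$ of rank one,
  exactly one of which is trivial. Hence $H^*(\widetilde Y_m;\C)$ is
  the sum of the cohomologies of $S^mX\times S^{m+k}X$ with
  coefficients in the pull-backs of the $\xi$. The trivial one
  contributes $s_ms_{m+k}$.

  The Abel--Jacobi map is an isomorphism on $H_1$, so a non-trivial
  $\xi$ restricts to a non-trivial local system $\eta$ on $X$. The
  cohomology of $\eta^{\pm1}$ is then concentrated in degree $1$, and
  has dimension $2g-2$. The pull-back of $\xi$ to $X^m\times X^{m+k}$
  is $(\eta^{-1})^{\boxtimes m}\boxtimes\eta^{\boxtimes(m+k)}$, with
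  the two symmetric groups permuting the factors. Taking invariants in
  the K\"unneth formula, we find that $\xi$ contributes
  \[
    \textstyle\bigwedge^mH^1(X;\eta^{-1})\otimes
    \bigwedge^{m+k}H^1(X;\eta),
  \]
  placed in degree $2m+k$.
\end{proof}

\begin{thm}[Gothen]
  \label{thm:SU21}
  With the hypotheses and notation of Theorem~\ref{thm:U21},
  \begin{multline*}
    P_t(\widetilde\M_{d_1,d_2})=(1+t)^{2g}R(t)
    +\sum_{m=0}^{i}t^{2r_m}s_ms_{m+k}\\
    +(3^{2g}-1)\sum_{m=0}^{i}\binom{2g-2}{m}\binom{2g-2}{m+k}
    t^{2r_m+2m+k}.
  \end{multline*}
\end{thm}

\begin{proof}
  In \eqref{eq:difference}, replace $[B]$ by
  $[\widetilde B]=(1+t)^{2g}$ and $[Y_m]$ by $P_t(\widetilde Y_m)$,
  and apply Proposition~\ref{prop:cover}.
\end{proof}

At $t=-1$ we have $Z(x)=(1-x)^{2g-2}$, and so we also obtain Gothen's
formula for the Euler characteristic,
\[
  \chi(\widetilde\M_{d_1,d_2})
  =(-1)^k\,3^{2g}\sum_{m=0}^{i}\binom{2g-2}{m}\binom{2g-2}{m+k}.
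\]
This number, like the last sum in Theorem~\ref{thm:SU21}, is non-zero
exactly when $k\leq2g-2$. That is the range in which, by
\cite{wentworth-wilkin}, the $3$-torsion of the Jacobian acts
non-trivially on the rational cohomology of $\widetilde\M_{d_1,d_2}$.

\end{document}
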